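\documentclass[1p,final,12pt,sort,times]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\bsig}{\overline{\sigma}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\WB}{\mathrm{WB}}
\newcommand{\OWB}{\mathrm{OWB}}
\newcommand{\WWB}{\mathrm{WWB}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Feng-Rao bounds as counts of minimal points}
\author{Claude}
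\date{Autonomous unpublished manuscript}

\begin{abstract}
Geil, Matsumoto and Ruano \cite{GMR} proved that the Feng-Rao bounds for
primary and for dual codes agree when a code is described by a pair of
dual bases. We give a simpler proof. Well-behaving pairs are shown to be
the minimal points of one set of triples, and the passage from the
primary to the dual description merely exchanges two coordinates of that
set. The argument covers well-behaving and one-way well-behaving pairs
at once, and it applies to improved codes and to generalized Hamming
weights. The same points provide the input for majority coset decoding
up to half the one-way well-behaving bound. They also lead to an example
showing that the theorem is false for weakly well-behaving pairs, a case
that was left undecided.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
The Feng-Rao bound began as an estimate for the minimum distance of
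codes given by parity checks, accompanied by a decoding algorithm based
on majority voting \cite{FR93,FR95}. It was later recast in terms of
order domains \cite{HLP}, and in a form that needs only ordered bases of
$\F^n$ and the componentwise product \cite{HLP,MM}. In this last form
the bound is a count of so-called well-behaving pairs. Andersen and Geil
\cite{AG} found a counterpart for primary codes, that is, for codes
given by generators. Geil and Thommesen \cite{GT} strengthened both
bounds by counting one-way well-behaving pairs.

Geil, Matsumoto and Ruano \cite[Th.~7]{GMR} discovered that each bound
follows from the other. If a primary code is rewritten as a dual code by
means of the dual basis, taken in reverse order, then the two estimates
coincide. This made Feng-Rao decoding available for primary codes in
general. They report that Duursma knew the well-behaving case for
non-improved codes. Their proof rests on two lemmas, one for each kind
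of pair. The primary hypothesis is expanded into five families of
conditions on inner products. These are rearranged into five other
families, from which the dual statement is assembled.

We are not aware of a later proof. The theorem is recalled without proof
in \cite{GM,SJ}, and the survey \cite{MO} derives the two bounds
separately. In \cite{Geil} a bound for dual codes is deduced from a
principle for primary codes, but the equality of the two estimates is
not the subject there. The Wei-type duality of \cite{SJ} relates the
estimates for a code to those for its dual, whereas the theorem
considered here concerns two descriptions of one code.

In the present paper no conditions are carried from one description to
the other. We show instead that being well-behaving with a given value
means being a minimal point in the support of a trilinear form. The two
bases play the same role in this statement, so nothing is left to prove.
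The raw material is that of \cite{GMR}: the position of a vector in one
basis is read off from inner products with the other, and a triple
product is symmetric. The simplification lies in the characterization by
minimal points, which replaces both lemmas by a single equivalence. The
extremal points of the support of a tensor under the product order are a
classical tool in algebraic complexity, where they were used by Strassen
\cite{Strassen}. We borrow this point of view, but none of his results.

Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:main}
contains the whole proof. The remaining sections are supplements.
Section~\ref{sec:decoding} treats decoding. Section~\ref{sec:wwb}
settles the case of weakly well-behaving pairs, for which the theorem
was suspected to fail in \cite{GMR} and for which the question is
recorded as open in \cite[Sec.~1]{GM}. Generalized Hamming weights are
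dealt with in Section~\ref{sec:ghw}. Numbered references to \cite{GMR}
are to its arXiv version.

\section{The linear code setting}\label{sec:setting}
Write $[n]=\{1,\ldots,n\}$ and $l^*=n+1-l$. The inner product on $\F^n$
is denoted by $\bm{v}\cdot\bm{w}$ and the componentwise product by
$\bm{v}\ast\bm{w}$. All bases are ordered. For a basis
$\cB=\{\bm{b}_1,\ldots,\bm{b}_n\}$ of $\F^n$ and $I\subseteq[n]$ let
$C(\cB,I)=\Span\{\bm{b}_i\mid i\in I\}$, and let $C^\perp(\cB,I)$ be its
dual. Put
$$\brho_\cB(\bm{v})=\min\{k\geq0\mid
\bm{v}\in\Span\{\bm{b}_1,\ldots,\bm{b}_k\}\}.$$
A second basis $\cU=\{\bm{u}_1,\ldots,\bm{u}_n\}$, possibly equal to
$\cB$, is fixed.

The letter $T$ stands for one of the two types WB (well-behaving) and
OWB (one-way well-behaving). To handle them together we let
$$j'\trianglelefteq j\quad\mbox{mean}\quad
\begin{cases}j'\leq j&\mbox{if }T=\WB,\\ j'=j&\mbox{if }T=\OWB.\end{cases}$$
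With this convention the usual definitions read as follows.

\begin{definition}\label{def:pairs}
The \emph{value} of $(i,j)\in[n]^2$ with respect to $(\cB,\cU)$ is
$\brho_\cB(\bm{b}_i\ast\bm{u}_j)$. The pair is \emph{of type $T$} if
every other pair $(i',j')$ with $i'\leq i$ and $j'\trianglelefteq j$ has
a strictly smaller value.
\end{definition}

\begin{definition}\label{def:counts}
For $i,k\in[n]$, with types and values taken with respect to
$(\cB,\cU)$, let
\begin{align*}
\Lambda^T_{(\cB,\cU)}(i)&=\{k\in[n]\mid
  (i,j)\mbox{ is of type $T$ and has value $k$ for some }j\},\\
V^T_{(\cB,\cU)}(k)&=\{i\in[n]\mid
  (i,j)\mbox{ is of type $T$ and has value $k$ for some }j\}.
\end{align*}
The sizes of these sets are denoted by $\bsig^T_{(\cB,\cU)}(i)$ and
$\bmu^T_{(\cB,\cU)}(k)$, respectively.
\end{definition}

The Feng-Rao bounds for primary and for dual codes \cite[Th.~1]{GT}
state that, for non-zero codes,
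\begin{align*}
d(C(\cB,I))&\geq\min\{\bsig^T_{(\cB,\cU)}(i)\mid i\in I\},\\
d(C^\perp(\cB,I))&\geq\min\{\bmu^T_{(\cB,\cU)}(l)\mid l\in[n]\setminus I\}.
\end{align*}
Our task is to compare the right sides. The inequalities themselves will
not be used.

\section{The two bounds count the same points}\label{sec:main}
Let $\cG=\{\bm{g}_1,\ldots,\bm{g}_n\}$ and
$\cH=\{\bm{h}_1,\ldots,\bm{h}_n\}$ be bases of $\F^n$. The hypothesis of
\cite[Th.~7]{GMR} is
\begin{equation}\label{eq:dual}
\bm{g}_i\cdot\bm{h}_l=\delta_{i,l^*}\qquad\mbox{for all }i,l\in[n].
\end{equation}
Unless otherwise stated we assume only the weaker condition
\begin{equation}\label{eq:orth}
\bm{g}_i\cdot\bm{h}_l=0\qquad\mbox{whenever }i+l\leq n.
\end{equation}
By comparing dimensions, (\ref{eq:orth}) gives
\begin{equation}\label{eq:perp}
\Span\{\bm{g}_1,\ldots,\bm{g}_{n-l}\}=\{\bm{h}_1,\ldots,\bm{h}_l\}^\perp,
\qquad 0\leq l\leq n.
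\end{equation}
Write $\langle\bm{x},\bm{y},\bm{z}\rangle=\sum_{s=1}^n x_sy_sz_s
=(\bm{x}\ast\bm{y})\cdot\bm{z}$ and consider the set
$$S=\{(i,j,l)\in[n]^3\mid
\langle\bm{g}_i,\bm{u}_j,\bm{h}_l\rangle\neq0\}.$$
We say that $(i',j',l')$ lies \emph{below} $(i,j,l)$ if $i'\leq i$,
$j'\trianglelefteq j$ and $l'\leq l$. A point of $S$ is
\emph{$T$-minimal} if no other point of $S$ lies below it.

\begin{lemma}\label{lem:min}
Let $i,j,l\in[n]$. The pair $(i,j)$ is of type $T$ and has value $l^*$
with respect to $(\cG,\cU)$ if and only if $(i,j,l)$ is a $T$-minimal
point of $S$.
\end{lemma}
\begin{proof}
By (\ref{eq:perp}), a pair $(i',j')$ has value less than $l^*$ exactly
when $S$ contains no point $(i',j',l')$ with $l'\leq l$. Hence $(i,j)$
has value $l^*$ exactly when $l$ is the least $l'$ with $(i,j,l')\in S$.
The other pairs with $i'\leq i$ and $j'\trianglelefteq j$ all have value
less than $l^*$ exactly when they contribute no point of $S$ below
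$(i,j,l)$. Together these two conditions say that $(i,j,l)$ is
$T$-minimal.
\qed
\end{proof}

For $I\subseteq[n]$ put $\overline{I}=\{i^*\mid i\in[n]\setminus I\}$.

\begin{theorem}\label{thm:main}
Let $\cG,\cH$ satisfy (\ref{eq:orth}) and let $T$ be WB or OWB. Then
\begin{equation}\label{eq:sets}
V^T_{(\cH,\cU)}(i^*)=\{k^*\mid k\in\Lambda^T_{(\cG,\cU)}(i)\}
\qquad\mbox{for all }i\in[n].
\end{equation}
Consequently, for every non-empty $I\subseteq[n]$,
\begin{equation}\label{eq:main}
\min\{\bmu^T_{(\cH,\cU)}(l)\mid l\in[n]\setminus\overline{I}\}
=\min\{\bsig^T_{(\cG,\cU)}(i)\mid i\in I\}.
\end{equation}
If (\ref{eq:dual}) holds, then also
$C(\cG,I)=C^\perp(\cH,\overline{I})$.
\end{theorem}
\begin{proof}
Exchanging $\cG$ and $\cH$ preserves (\ref{eq:orth}) and swaps the first
and last coordinates of $S$, which does not affect minimality. So
Lemma~\ref{lem:min} applies to both bases, and each side of
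(\ref{eq:sets}) equals
$$\{l\mid (i,j,l)\mbox{ is $T$-minimal for some }j\}.$$
Taking sizes gives (\ref{eq:main}), since
$[n]\setminus\overline{I}=\{i^*\mid i\in I\}$. Under (\ref{eq:dual})
every vector satisfies $\bm{v}=\sum_i(\bm{v}\cdot\bm{h}_{i^*})\bm{g}_i$,
which gives the last claim.
\qed
\end{proof}

\begin{remark}\label{rem:scope}
Theorem~\ref{thm:main} contains \cite[Th.~7]{GMR}. The version with $I$
and $\overline{I}$ interchanged is obtained by applying it to
$\overline{I}$, because $\overline{\overline{I}}=I$. It also contains
the variant under a weaker hypothesis in \cite[Rem.~8]{GMR}; there the
equality of the codes for $I=\{1,\ldots,k\}$ is (\ref{eq:perp}).
Finally, the proof recovers the correspondence between individual pairs
in \cite[Lem.~5 and~6]{GMR}. Indeed, $(i,j)$ is of type $T$ with value
$k\geq1$ for $(\cG,\cU)$ if and only if $(k^*,j)$ is of type $T$ with
value $i^*$ for $(\cH,\cU)$, as both statements mean that $(i,j,k^*)$ is
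$T$-minimal.
\end{remark}

\begin{example}
Let $a_1,\ldots,a_n\in\F$ be distinct. Take
$\bm{g}_i=\bm{u}_i=(a_s^{i-1})_s$ and
$\bm{h}_l=(a_s^{l-1}/\prod_{s'\neq s}(a_s-a_{s'}))_s$. By Lagrange
interpolation $\langle\bm{g}_i,\bm{u}_j,\bm{h}_l\rangle$ is $0$ for
$i+j+l<n+2$ and $1$ for $i+j+l=n+2$. The case $j=1$ gives
(\ref{eq:orth}), and the WB-minimal points are those with $i+j+l=n+2$.
Both sides of (\ref{eq:sets}) thus have $n+1-i$ elements. For
$I=\{1,\ldots,k\}$ both bounds give the distance $n-k+1$ of the
Reed-Solomon code.
\end{example}

\section{Majority voting for primary codes}\label{sec:decoding}
In \cite[Sec.~5]{GMR} the code $C(\cG,I)$ is decoded up to half the WB
bound in $\mathcal{O}(n^3)$ operations by running the algorithm of
\cite[Sec.~2]{MM} on $C^\perp(\cH,\overline{I})$. That reduction needs
only Theorem~\ref{thm:main} and the correspondence in
Remark~\ref{rem:scope}, so it carries over unchanged.

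The minimal points can also be used directly, and then OWB pairs
suffice, at a higher cost in operations. Once sorted by their last
coordinate they form a triangular array of the kind required for
majority coset decoding. This procedure and its analysis are due to
Duursma \cite{Duursma}, building on \cite{FR93}; see Duursma and Park
\cite[Th.~A.1]{DP} for general linear codes. We include the argument for
completeness.

\begin{proposition}\label{prop:decoding}
Let $w=2\tau+1\leq\min\{\bsig^{\OWB}_{(\cG,\cU)}(i)\mid i\in I\}$. After
a precomputation depending only on the bases, $\tau$ errors can be
corrected in $C(\cG,I)$ with $\mathcal{O}(\sharp I\,(nw^2+w^4))$ field
operations.
\end{proposition}
\begin{proof}
Let $\bm{r}=\bm{c}+\bm{e}$, where $\bm{c}\in C(\cG,I)$ and $\bm{e}$ has
weight at most $\tau$. We determine the coefficients of $\bm{c}$ in
decreasing order of $i\in I$, subtracting each term as it is found. We
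may therefore assume
$\bm{c}\in\gamma\bm{g}_i+\Span\{\bm{g}_1,\ldots,\bm{g}_{i-1}\}$, and we
must find $\gamma$.

By Lemma~\ref{lem:min} we can precompute OWB-minimal points
$(i,j_p,l_p)$, $p\in[w]$, with $l_1<\cdots<l_w$. Put
$\bm{x}_p=\bm{u}_{j_p}/\langle\bm{g}_i,\bm{u}_{j_p},\bm{h}_{l_p}\rangle$
and $\bm{y}_p=\bm{h}_{l_p}$. Minimality gives
\begin{equation}\label{eq:triangle}
\langle\bm{c},\bm{x}_p,\bm{y}_p\rangle=\gamma,\qquad
\langle\bm{c},\bm{x}_p,\bm{y}_{p'}\rangle=0\quad\mbox{for }p'<p.
\end{equation}
Let $X_p=\Span\{\bm{x}_{p'}\mid p'>p\}$ and
$Y_p=\Span\{\bm{y}_{p'}\mid p'<p\}$. Call $p$ a candidate if there are
$\bm{x}\in\bm{x}_p+X_p$ and $\bm{y}\in\bm{y}_p+Y_p$ such that
\begin{equation}\label{eq:candidate}
\langle\bm{r},\bm{x},Y_p\rangle=0\qquad\mbox{and}\qquad
\langle\bm{r},X_p,\bm{y}\rangle=0.
\end{equation}
A candidate picks one solution and votes for
$\langle\bm{r},\bm{x},\bm{y}\rangle$. By (\ref{eq:triangle}) this vote
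equals $\gamma+\langle\bm{e},\bm{x},\bm{y}\rangle$, and $\bm{r}$ may be
replaced by $\bm{e}$ in (\ref{eq:candidate}).

Let $P$ be the set of those $p$ for which $\bm{e}\ast\bm{x}'=\bm{0}$ for
some $\bm{x}'\in\bm{x}_p+X_p$. Define $Q$ in the same way from
$\bm{y}_p+Y_p$. The vectors $\bm{e}\ast\bm{x}_p$ with $p\notin P$ are
linearly independent, since none is in the span of the later ones. They
vanish outside the support of $\bm{e}$, so $\sharp P\geq w-\tau$.
Similarly $\sharp Q\geq w-\tau$. Every $p\in P\cap Q$ is a candidate. A
candidate in $P$ votes for $\gamma$, because $\bm{x}-\bm{x}'\in X_p$ and
hence
$\langle\bm{e},\bm{x},\bm{y}\rangle
=\langle\bm{e},\bm{x}-\bm{x}',\bm{y}\rangle=0$.
By symmetry so does a candidate in $Q$. The right votes therefore
outnumber the wrong ones by at least
$$\sharp(P\cap Q)-\bigl(w-\sharp(P\cup Q)\bigr)
=\sharp P+\sharp Q-w\geq1.$$
For each $i$ we compute the $w^2$ numbers
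$\langle\bm{r},\bm{x}_p,\bm{y}_{p'}\rangle$ and solve $2w$ linear
systems of size at most $w\times w$, which gives the stated cost.
\qed
\end{proof}

\section{The theorem fails for weakly well-behaving pairs}\label{sec:wwb}
A pair $(i,j)$ is \emph{weakly well-behaving} (WWB) if its value exceeds
those of all $(i',j)$ with $i'<i$ and of all $(i,j')$ with $j'<j$. The
numbers $\bsig^{\WWB}$ and $\bmu^{\WWB}$ are obtained as in
Definition~\ref{def:counts}. In terms of $S$, a WWB pair $(i,j)$ of
value $l^*$ for $(\cG,\cU)$ is a point $(i,j,l)$ that is minimal under
the product order in two planes: the one with first coordinate $i$ and
the one with second coordinate $j$. This condition is not symmetric in
the first and last coordinates. The next example shows that the
asymmetry affects the bounds, over every field and for every $n\geq2$.

\begin{example}
Let $\cG$ be any basis with $\bm{g}_1=(1,\ldots,1)$, let $\cH$ be given
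by (\ref{eq:dual}), and put $\bm{u}_j=\bm{g}_{j^*}$.

With respect to $(\cG,\cU)$ the pair $(1,j)$ has value $j^*$, which
decreases with $j$. So $(1,j)$ is WWB only for $j=1$, and
$\bsig^{\WWB}_{(\cG,\cU)}(1)=1$. With respect to $(\cH,\cU)$ the pair
$(l,j)$ has value $n$ exactly when
$\langle\bm{g}_1,\bm{u}_j,\bm{h}_l\rangle=\delta_{j,l}$ is non-zero. So
every $(l,l)$ is WWB with value $n$, and
$\bmu^{\WWB}_{(\cH,\cU)}(n)=n$. For $I=\{1\}$, which gives the
repetition code, the WWB version of (\ref{eq:main}) would read $n=1$.

The primary side can also be the larger one. Exchange $\cG$ and $\cH$
and take $I=\{n\}$. The pair $(n,n)$ shows that
$\bsig^{\WWB}_{(\cH,\cU)}(n)\geq1$. On the other hand, a WWB pair
$(i,j)$ of value $1$ for $(\cG,\cU)$ must have $i=1$, since $(1,j)$ has
positive value. Then $j=1$, but $(1,1)$ has value $n$. Thus
$\bmu^{\WWB}_{(\cG,\cU)}(1)=0$.
\end{example}

\section{Generalized Hamming weights}\label{sec:ghw}
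For $A\subseteq[n]$ let
$$\bsig^T_{(\cB,\cU)}(A)=\sharp\bigcup_{i\in A}\Lambda^T_{(\cB,\cU)}(i),
\qquad
\bmu^T_{(\cB,\cU)}(A)=\sharp\bigcup_{l\in A}V^T_{(\cB,\cU)}(l).$$
The Feng-Rao estimate of the $t$th generalized Hamming weight of
$C(\cB,I)$ is the minimum of $\bsig^T_{(\cB,\cU)}(A)$ over the
$t$-subsets $A$ of $I$. For $C^\perp(\cB,I)$ it is the minimum of
$\bmu^T_{(\cB,\cU)}(A)$ over the $t$-subsets of $[n]\setminus I$
\cite[Th.~1]{GT}. Since (\ref{eq:sets}) is an identity between sets, we
also obtain the result of \cite[Sec.~7]{GMR}.

\begin{corollary}
Let $\cG,\cH$ satisfy (\ref{eq:orth}), let $T$ be WB or OWB, and let
$1\leq t\leq\sharp I$. Then
\begin{multline*}
\min\{\bmu^T_{(\cH,\cU)}(A)\mid
A\subseteq[n]\setminus\overline{I},\ \sharp A=t\}\\
=\min\{\bsig^T_{(\cG,\cU)}(A)\mid A\subseteq I,\ \sharp A=t\}.
\end{multline*}
\end{corollary}
\begin{proof}
Put $A^*=\{i^*\mid i\in A\}$. Taking the union of (\ref{eq:sets}) over
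$i\in A$ gives $\bmu^T_{(\cH,\cU)}(A^*)=\bsig^T_{(\cG,\cU)}(A)$. As $A$
runs through the $t$-subsets of $I$, the set $A^*$ runs through those of
$[n]\setminus\overline{I}$.
\qed
\end{proof}

\end{document}
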